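\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\OOO{{\mathcal O}}
\def\RRR{{\mathcal R}}
\def\AAA{{\mathcal A}}
\def\BBB{{\mathcal B}}
\def\aaa{{\mathfrak a}}
\def\mmm{{\mathfrak m}}
\def\nvol{\widehat{\rm vol}}
\def\floor#1{\lfloor #1 \rfloor}
\def\bangle#1{\langle #1 \rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
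\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}

\title[The ACC for volume-discrepancy ratios]{The ascending chain condition for the ratio of local volume and minimal log discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14E30, 14J45, 14L30}
\keywords{Local volume, minimal log discrepancy, Koll\'ar component, torus action}

\begin{document}

\begin{abstract}
We show that the ratios of local volume and minimal log discrepancy of klt singularities of fixed dimension satisfy the ascending chain condition, provided that the boundary coefficients satisfy the descending chain condition. This answers a question of Han, who treated finite coefficient sets. The proof relies on a description of the singularities whose ratio is bounded away from zero. Either their local volume is bounded away from zero as well, or their K-semistable degeneration is a cone over a member of a bounded family of log Fano pairs, with the grading computing the minimal log discrepancy.
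\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the relation between two invariants of klt singularities. The minimal log discrepancy comes from the minimal model program, where it governs the termination of flips. The local volume was introduced by Li~\cite{Li18} and is the basic invariant of local K-stability, see~\cite{LLX}.

A \emph{singularity} $x\in(X,\Delta)$ always consists of a normal complex affine variety $X$ of dimension $n\ge 2$, an effective $\RR$-divisor $\Delta$ such that $(X,\Delta)$ is klt, and a closed point $x$. We write $A=A_{X,\Delta}$ for the log discrepancy. The \emph{local volume} and the \emph{minimal log discrepancy} are
$$
\nvol(x,X,\Delta):=\inf_v A(v)^n\vol(v),
\qquad
\mld_x(X,\Delta):=\min_E A(E),
$$
where $v$ runs through the real valuations of finite log discrepancy and $E$ through the prime divisors over $X$ with center $x$. By the \emph{ratio} of the singularity we mean
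$$
\rho(x,X,\Delta):=\frac{\nvol(x,X,\Delta)}{\mld_x(X,\Delta)}.
$$
For $\Gamma\subseteq[0,1]$, let $\RRR_{n,\Gamma}$ be the set of ratios of all $n$-dimensional singularities whose boundary has coefficients in $\Gamma$. As usual, ACC and DCC stand for the ascending and the descending chain condition.

We first recall what is known. Li, Liu and Xu~\cite{LLX} proved $\rho<n^n$. Han~\cite[Thm.~1.1]{Han} obtained the optimal bound $\rho\le n^{n-1}$, which is attained exactly by the quotient singularities $\frac1r(1,\ldots,1)$ without boundary. The table collects the results on the sets of values in fixed dimension.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l||c|c|}
& local volume & ratio \\
\hline\hline
$\Gamma$ finite: discrete away from zero & \cite{XZ24,HLQ24} & \cite{Han} \\
\hline
$\Gamma$ satisfies the DCC: ACC & \cite{HLQ24} & this paper
\end{tabular}
\end{center}

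The remaining entry is a question posed by Han in~\cite[Sec.~5]{Han}. It is not a formal consequence of the others: quotients of two sets with the ACC need not satisfy the ACC, so even Shokurov's conjectural ACC for minimal log discrepancies would not settle it. Our main result gives the answer.

\begin{theorem}\label{th:acc}
Let $n\ge2$ and $\Gamma\subseteq[0,1]$. The set $\RRR_{n,\Gamma}$ satisfies the ACC if and only if $\Gamma$ satisfies the DCC.
\end{theorem}

The difficult sequences are those along which numerator and denominator both tend to zero, because the boundedness theorems of~\cite{XZ24,HLQ24} do not apply to them. Such sequences arise from the following standard construction, see for instance~\cite{LX20}.

\begin{construction}\label{constr:cone}
Let $(S,\Delta_S)$ be a klt log Fano pair of dimension $n-1$ and $L$ an ample $\QQ$-divisor with $-(K_S+\Delta_S)\sim_\RR aL$. For a prime divisor $P\subseteq S$, let $m_P$ be the denominator of the coefficient of $L$ at $P$. We require $\Delta_S\ge\sum(1-1/m_P)P$. Set
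$$
R(S,L):=\bigoplus_{j\ge0}H^0(S,\floor{jL})z^j,
\qquad
C:=\Spec R(S,L).
$$
The morphism $\Spec_S\bigoplus_{j\ge 0}\OOO_S(\floor{jL})\to C$ contracts the zero section $S$ to the vertex. There is a unique $\CC^*$-invariant boundary $\Delta_C$ on $C$ whose strict transform induces the different $\Delta_S$ on $S$. We call the klt pair $(C,\Delta_C)$ a \emph{cone over} $(S,\Delta_S)$. The divisor $S$ has log discrepancy $a$.
\end{construction}

For example, let $q=2p-1$ and consider $S=\PP^1\times\PP^1$ with $L=\OOO(p,q)$. Let $\Delta_S$ consist of two fibers of class $(1,0)$, each with coefficient $\frac12-\frac1{2q}$. These coefficients satisfy the DCC. The cones have minimal log discrepancy $2/q$ and ratio $4+4/q$. Their links are simply connected, so the volume cannot be enlarged by passing to a quasi-\'etale cover.

Our second result says that, up to a degeneration preserving both invariants, all such sequences come from Construction~\ref{constr:cone}. A Koll\'ar component $S$ is called a \emph{$\delta$-Koll\'ar component} if the log Fano pair $(S,\Delta_S)$ given by adjunction is $\delta$-lc.

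\begin{theorem}\label{th:structure}
Fix $n\ge2$, $\varepsilon>0$ and a DCC set $\Gamma\subseteq[0,1]$. There are $\delta,a_0>0$ such that every $n$-dimensional singularity $x\in(X,\Delta)$ with coefficients in $\Gamma$ and ratio at least $\varepsilon$ has a $\delta$-Koll\'ar component. If $\mld_x(X,\Delta)<a_0$, then moreover the following hold.
\begin{enumerate}
\item The minimal log discrepancy is computed by a unique prime divisor, and this divisor is a $\delta$-Koll\'ar component.
\item The K-semistable degeneration of $x\in(X,\Delta)$ is a cone over a $\delta$-lc log Fano pair $(S,\Delta_S)$. Its minimal log discrepancy equals $\mld_x(X,\Delta)$ and is computed by $S$.
\end{enumerate}
\end{theorem}

The existence of $\delta$-Koll\'ar components under a lower bound for the local volume was conjectured in~\cite{HLQ23} and proved in~\cite{XZ24,HLQ24}, and we use this result. A lower bound for the ratio is a weaker hypothesis, since minimal log discrepancies are at most $n$ by~\cite{Lan}. We note two consequences of Theorem~\ref{th:acc}.

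\begin{corollary}\label{cor:exponent}
Fix $n\ge 2$, a DCC set $\Gamma\subseteq[0,1]$ and $0\le c\le1$. The numbers $\nvol(x,X,\Delta)/\mld_x(X,\Delta)^c$ of the $n$-dimensional singularities with coefficients in $\Gamma$ satisfy the ACC.
\end{corollary}

For $c>1$ this fails, see~\cite{Han}.

\begin{corollary}\label{cor:gap}
Fix $n\ge2$ and a DCC set $\Gamma\subseteq[0,1]$. There is $\eta>0$ such that every $n$-dimensional singularity with coefficients in $\Gamma$ and ratio greater than $n^{n-1}-\eta$ is analytically isomorphic to some $\frac1r(1,\ldots,1)$ without boundary.
\end{corollary}

The proof of Theorem~\ref{th:acc} is split according to the size of the minimal log discrepancy. If it is bounded below, we pass to limit coefficients as in~\cite{HLS,HLQ23} and use that the ratio cannot increase when the boundary grows. If it is small, we prove Theorem~\ref{th:structure}. The cone structure is constructed on infinitesimal neighborhoods of the exceptional divisor, in the manner of Grauert~\cite{Gra}. The obstructions vanish because the torus of the K-semistable degeneration acts with bounded weights along the divisor and with large weights in the normal direction. The ratio then is determined by a Duistermaat--Heckman measure, and along a subsequence these measures decrease.

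\section{Local volumes and Koll\'ar components}

This section fixes notation and states the results from the literature that we need. From now on, $d:=n-1$. For a valuation $v$ and an $\RR$-Cartier divisor $D$, we write $v(D)$ for the order of $D$ along $v$.

\subsection{Koll\'ar components}\label{subs:kollar}

Let $X=\Spec R$. A prime divisor $S$ over $x$ is a \emph{Koll\'ar component} if there is a projective birational morphism $\pi\colon Y\to X$ with exceptional locus $S=\pi^{-1}(x)$, such that $-S$ is $\QQ$-Cartier and ample and $(Y,S+\Delta_Y)$ is plt. A subscript $Y$ always denotes the strict transform. The different $\Delta_S$ and $L:=-S|_S$ satisfy
$$
-(K_S+\Delta_S)\sim_\RR A(S)L.
$$
We refer to~\cite{Kol13,LX20,HLS} for the following facts. If $\Delta=\sum b_jD_j$, then
\begin{equation}\label{eq:diff}
\Delta_S=\sum_P\Bigl(1-\frac1{m_P}\Bigr)P+\sum_j b_j\,D_{j,Y}|_S,
\end{equation}
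where $m_P$ is the denominator of $L$ at $P$ and the coefficient of $D_{j,Y}|_S$ at $P$ lies in $\frac1{m_P}\ZZ_{\ge0}$. In particular, if the $b_j$ vary in a DCC set, then so do the coefficients of $\Delta_S$. With $\aaa_j:=\{f\in R;\ \ord_S(f)\ge j\}$, we have
$$
\OOO_Y(-jS)/\OOO_Y(-(j+1)S)\cong\OOO_S(\floor{jL}),
\qquad
\gr_SR:=\bigoplus_{j\ge0}\aaa_j/\aaa_{j+1}\cong R(S,L).
$$
The extended Rees algebra gives a family $(\mathcal X,\mathcal D)\to\CC$. Over $\CC^*$ it is the product with fiber $(X,\Delta)$, its central fiber $\mathcal X_0$ is the cone of Construction~\ref{constr:cone}, and $(\mathcal X,\mathcal D+\mathcal X_0)$ is plt. We call it the \emph{degeneration given by} $S$.

Let $\alpha(S)$ be the infimum of the log canonical thresholds, with respect to $(S,\Delta_S)$, of the effective divisors $\RR$-linearly equivalent to $-(K_S+\Delta_S)$. For every effective $\RR$-Cartier divisor $D$ through $x$, one has
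\begin{equation}\label{eq:alpha}
\lct_x(X,\Delta;D)\ \ge\ \min\{1,\alpha(S)\}\,\frac{A(S)}{\ord_S(D)}.
\end{equation}
Indeed, scale $D$ so that $\ord_S(D)=A(S)$. Then $D_Y|_S\sim_\RR-(K_S+\Delta_S)$. For $t<\min\{1,\alpha(S)\}$, inversion of adjunction shows that $(Y,S+\Delta_Y+tD_Y)$ is plt near $S$, and this boundary dominates the crepant pullback of $\Delta+tD$.

\subsection{The local volume}

If a torus $T$ acts on a variety and $\xi$ is a real cocharacter, then $\wt_\xi$ denotes the associated valuation. On an eigenfunction of weight $m$, it takes the value $\bangle{m,\xi}$. An action on a singularity is \emph{good} if it preserves the boundary and $x$ lies in every orbit closure. The weight spaces of $R$ are then finite dimensional.

\begin{theorem}\label{th:volume}
Let $x\in(X,\Delta)$ be an $n$-dimensional singularity.
\begin{enumerate}
\item We have $\nvol(x,X,\Delta)\le n^n$ by~\cite[Thm.~A.4]{LiuX} and $\rho(x,X,\Delta)\le n^{n-1}$ by~\cite[Thm.~1.1]{Han}.
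\item If $f\colon (X',\Delta')\to(X,\Delta)$ is a finite crepant Galois morphism of singularities with $f^{-1}(x)=\{x'\}$, then $\nvol(x',X',\Delta')=\deg(f)\,\nvol(x,X,\Delta)$. See~\cite[Thm.~1.3]{XZ21} and~\cite[Sec.~2.3]{Han}.
\item For finite $\Gamma\subseteq[0,1]$ and $\varepsilon>0$, the set $\RRR_{n,\Gamma}\cap[\varepsilon,\infty)$ is finite~\cite[Thm.~1.3]{Han}.
\item If the local volume and the nonzero coefficients of $\Delta$ are at least $\varepsilon>0$, then there is a $\delta$-Koll\'ar component over $x$, where $\delta>0$ only depends on $n$ and $\varepsilon$~\cite{HLQ24}.
\end{enumerate}
\end{theorem}

Let $(Y,B)\to(X,\Delta)$ be a crepant birational morphism with $B\ge0$ and $y$ a closed point over $x$. A valuation centered at $y$ is centered at $x$, and the colengths of its valuation ideals in $\OOO_{X,x}$ do not exceed those in $\OOO_{Y,y}$. Hence
\begin{equation}\label{eq:crepant}
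\nvol(y,Y,B)\ \ge\ \nvol(x,X,\Delta).
\end{equation}

\begin{theorem}\label{th:stable}
The infimum defining $\nvol(x,X,\Delta)$ is attained by a quasi-monomial valuation $v$, unique up to scaling~\cite{Blu,Xu,XZ21,HLQ23}. This \emph{minimizer} has the following properties.
\begin{enumerate}
\item There are Koll\'ar components $S_k$ with $\alpha(S_k)\ge(1-1/k)/n$ such that $\ord_{S_k}/A(S_k)$ converges to $v/A(v)$ in a cone of quasi-monomial valuations.
\item The variety $X_0=\Spec\gr_vR$ with the induced boundary $\Delta_0$ is the central fiber of the degeneration given by a Koll\'ar component. Its vertex $x_0$ has the same local volume as $x$. It carries a good torus action, and its minimizer is of the form $\wt_\xi$.
\end{enumerate}
\end{theorem}

We call $x_0\in(X_0,\Delta_0)$ the \emph{K-semistable degeneration}. Part~(2) is due to \cite{LX18,XZ25}, see~\cite[Thm.~2.19]{ZhuII} and the proof of~\cite[Prop.~3.2]{Han} for real coefficients. For~(1), the results~\cite[Thm.~2.17]{XZ26} and~\cite[Prop.~3.2]{Han} provide $S_k$ with stability threshold at least $1-1/k$, and this threshold is at most $n\,\alpha(S_k)$ by~\cite{BJ}.

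\subsection{Valuations on cones}

Let $(C,\Delta_C)$ be as in Construction~\ref{constr:cone}. The $\CC^*$-invariant valuations $v$ centered at the vertex correspond to pairs $(u,\lambda)$, where $u$ is a possibly trivial valuation on $S$ and $\lambda>0$. The correspondence and the log discrepancy are given by
\begin{equation}\label{eq:cone}
v(\varphi z^j)=u(\Div\varphi+jL)+j\lambda,
\qquad
A_{C,\Delta_C}(v)=A_{S,\Delta_S}(u)+a\lambda.
\end{equation}

\begin{definition}
Let a torus $G$ act on $(S,\Delta_S)$. It acts naturally on the space $V_k$ of sections of $-kK_S$ whose divisor is at least $k\Delta_S$. With the weight spaces $V_{k,m}$, the \emph{Duistermaat--Heckman measure} is the weak limit
$$
\mu_G(S,\Delta_S):=\lim_{k\to\infty}\frac{d!}{k^d}\sum_m\dim(V_{k,m})\,\delta_{m/k}.
$$
A real cocharacter $\eta$ is \emph{admissible} if $1+\bangle{m,\eta}>0$ on the support of this measure $\mu$. We set
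$$
\nu_G(S,\Delta_S):=\inf_{\eta\ \mathrm{admissible}}\ \int(1+\bangle{m,\eta})^{-n}\,d\mu(m).
$$
\end{definition}

The following is the usual volume formula for Reeb vectors.

\begin{lemma}\label{le:reeb}
There is a $\CC^*$-invariant valuation $v$ centered at the vertex of $C$ with $A(v)=1$ and $u=\wt_\eta$ if and only if $\eta$ is admissible. In this case,
$$
\vol(v)=a\int(1+\bangle{m,\eta})^{-n}\,d\mu(m).
$$
\end{lemma}

\begin{proof}
For $0\ne\sigma\in V_{k,m}$, the log discrepancy of $u=\wt_\eta$ with respect to $(S,\frac1k\Div\sigma)$ is $-\bangle{m,\eta}/k$. One sees this on an invariant open set that is the product of a quotient torus of $G$ with a variety with trivial action. Thus
$$
\bangle{m,\eta}=u(\Div\sigma-k\Delta_S)-kA_{S,\Delta_S}(u).
$$
Since $-(K_S+\Delta_S)$ is ample, the minimum of $\bangle{\,\cdot\,,\eta}$ on $\Supp\mu$ is $-A_{S,\Delta_S}(u)$. Now~\eqref{eq:cone} gives the first claim.

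The asymptotic distribution of the orders of sections along $u$ only depends on the $\RR$-linear equivalence class of the divisor. So by~\eqref{eq:cone}, the values of $v$ in degree $j=ak$ are asymptotically distributed as $k(1+\bangle{m,\eta})$ with respect to $k^d\mu/d!$. Summing over $j$ yields
$$
\vol(v)=na\int_0^\infty k^d\,\mu\bigl\{m;\ k(1+\bangle{m,\eta})<1\bigr\}\,dk,
$$
and the formula follows by exchanging the integrals.
\end{proof}

\section{Uniform estimates}

\subsection{Increasing the boundary}

The first lemma is a form of Zhuang's uniform Izumi inequality~\cite{ZhuI}. The precise constant matters for us.

\begin{lemma}\label{le:izumi}
Let $v$ be the minimizer of $x\in(X,\Delta)$, let $D\ge0$ be $\RR$-Cartier and let $F$ be a prime divisor over $X$ whose center contains $x$. Then
$$
\frac{\ord_F(D)}{A(F)}\ \le\ n\,\frac{v(D)}{A(v)}.
$$
\end{lemma}

\begin{proof}
Apply~\eqref{eq:alpha} to the components $S_k$ of Theorem~\ref{th:stable}~(1) and let $k\to\infty$.
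\end{proof}

\begin{proposition}\label{prop:monotone}
Let $D\ge0$ be $\RR$-Cartier such that $(X,\Delta+D)$ is klt. For every prime divisor $F$ over $X$ whose center contains $x$, we have
$$
\frac{\nvol(x,X,\Delta+D)}{A_{X,\Delta+D}(F)}\ \le\ \frac{\nvol(x,X,\Delta)}{A_{X,\Delta}(F)}.
$$
In particular, $\rho(x,X,\Delta+D)\le\rho(x,X,\Delta)$.
\end{proposition}

\begin{proof}
For $0\le t\le 1$, set $V(t):=\nvol(x,X,\Delta+tD)$ and $a(t):=A_{X,\Delta+tD}(F)$. The pair remains klt slightly beyond $t=1$, so $V$ is continuous. Let $v$ be the minimizer at $t_0$, scaled to have log discrepancy one. Then
$$
V(t)\le\bigl(1-(t-t_0)v(D)\bigr)^nV(t_0).
$$
Thus the upper right derivative of $\log(V/a)$ at $t_0$ is at most $-n\,v(D)+\ord_F(D)/a(t_0)$. This is nonpositive by Lemma~\ref{le:izumi}, so $V/a$ does not increase. The last assertion follows by taking the supremum over all $F$ with center $x$.
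\end{proof}

As a consequence, we get an explicit version of~\cite[Thm.~1.7]{HLQ23}.

\begin{corollary}\label{cor:lct}
If $\Delta$ is $\RR$-Cartier and $c:=\nvol(x,X,\Delta)/n^n$, then $(X,(1+c)\Delta)$ is lc near $x$.
\end{corollary}

\begin{proof}
Compare $(X,0)$ and $(X,\Delta)$ by Proposition~\ref{prop:monotone}. Together with Theorem~\ref{th:volume}~(1), this gives $A_{X,\Delta}(F)\ge cA_{X,0}(F)\ge c\ord_F(\Delta)$.
\end{proof}

\subsection{$\delta$-Koll\'ar components}

We collect consequences of Birkar's boundedness theorems. Parts~(1) to~(3) are familiar from~\cite{HLS,HLQ23}.

\begin{lemma}\label{le:bounded}
Fix $n$, $\delta>0$ and $0<\gamma\le1/2$. There is an integer $N\ge1/\gamma$ with the following property. Let $S$ be a $\delta$-Koll\'ar component of an $n$-dimensional singularity $x\in(X,\Delta)$ whose nonzero coefficients are at least $\gamma$. Then $S$ has a very ample divisor $h$ such that:
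\begin{enumerate}
\item The degrees of $S$ and of $\Supp\Delta_S$ with respect to $h$ are at most $N$, and at most $N$ components of $\Delta$ pass through $x$.
\item We have $u(D)\le NA_{S,\Delta_S}(u)$ for all valuations $u$ on $S$ and all $0\le D\sim_\RR h$. Moreover, $\alpha(S)\ge1/N$.
\item The divisor $NL$ is Cartier.
\item There is a Cartier divisor $M$ such that $L+M$ and $Nh-(L+M)$ are ample.
\item Let $M$ be any Cartier divisor such that $H:=L+M$ is ample. Then $H^i(S,\floor{qH+lL})=0$ for $i>0$ and $q,l\ge0$, and $R(S,H)$ has a presentation with generators and relations of degree at most $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We call a quantity bounded if it has a bound in terms of $n,\delta,\gamma$. At the end, $N$ is taken sufficiently large and divisible.

For~(1), the varieties $S$ form a bounded family by~\cite[Thm.~1.1]{Bir}. So we find $h$ with $h^d$ bounded and $|h+K_S|\ne\emptyset$. Then $\Delta_S\cdot h^{d-1}\le h^d$. By~\eqref{eq:diff}, the nonzero coefficients of $\Delta_S$ are at least $\gamma$, and $m_P\le1/\delta$. The strict transform of a component of $\Delta$ through $x$ meets the $\QQ$-Cartier divisor $S$ in a divisor of $S$. Hence it contributes at least $\gamma\delta$ to $\Delta_S\cdot h^{d-1}$.

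For~(2), note that $h-\Delta_S$ and $h+K_S+\Delta_S$ are $\RR$-linearly equivalent to effective divisors. Under this condition and the bound for $h^d$, the result~\cite[Thm.~1.8]{Bir} bounds the log canonical thresholds of all $0\le D\sim_\RR h$ on the $\delta$-lc pair $(S,\Delta_S)$ away from zero. This gives both assertions.

For~(3), let $u$ be centered at a closed point $p\in S$ with $A_{S,\Delta_S}(u)=1$. By~(2), nonzero sections of $kh$ have order at most a bounded multiple of $k$ along $u$. So $\vol(u)$, and hence $\nvol(p,S,\Delta_S)$, is bounded away from zero. The Cartier index of $S\subseteq Y$ at $p$ is at most $d^d/\nvol(p,S,\Delta_S)$, see the proof of~\cite[Prop.~3.3]{Han}.

For~(4), we have $H^1(\OOO_S)=H^2(\OOO_S)=0$, so $\Pic(S)=H^2(S,\ZZ)$. Consider a family of such varieties over an irreducible base. After shrinking the base and passing to a finite cover, the family is topologically locally trivial and finitely many line bundles on the total space generate the Picard group of a very general fiber. Their Chern classes then generate $H^2$ of every fiber. By Noetherian induction, $\Pic(S)$ has a bounded number of generators $M_k$ such that $ch\pm M_k$ is ample for a bounded $c$. Write $L$ as a rational combination of the $M_k$, subtract the integral parts of the coefficients and add a bounded multiple of $h$. The result is the desired $L+M$.

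For~(5), the fractional part $\Theta$ of $qH+lL$ satisfies $\Theta\le\Delta_S$ by~\eqref{eq:diff}, and
$$
\floor{qH+lL}-(K_S+\Delta_S-\Theta)=qH+lL-(K_S+\Delta_S)
$$
is ample. The vanishing follows from the Kawamata--Viehweg theorem, applied on a small $\QQ$-factorialization of $S$. By~(3) and~\cite{Kol93}, the divisor $q_0H$ is Cartier and base point free for a bounded $q_0$. Thus $d+1$ general sections define a finite morphism $S\to\PP^d$. By the vanishing, the direct images of $\OOO_S(\floor{qH})$ for $0\le q<q_0$ are $d$-regular. So as a module over the polynomial ring in these sections, $R(S,H)$ has generators of degree less than $(d+1)q_0$ and relations of degree less than $(d+2)q_0$. Adding the multiplication table of the generators, we obtain an algebra presentation in degrees at most $2(d+1)q_0$.
\end{proof}

\begin{corollary}\label{cor:orderone}
Fix $n$ and $\varepsilon>0$. There is $c>0$ such that the following holds. If the local volume and the nonzero coefficients of an $n$-dimensional singularity $x\in(X,\Delta)$ are at least $\varepsilon$, then $(X,\Delta+c\Div g)$ is lc near $x$ for all $g\in\mmm_x\setminus\mmm_x^2$.
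\end{corollary}

\begin{proof}
Take $S$ from Theorem~\ref{th:volume}~(4) and $N$ from Lemma~\ref{le:bounded}. Since $\gr_SR$ is generated in degrees at most $N$, we have $\aaa_{N+1}\subseteq\mmm_x^2+\aaa_k$ for all $k$, and hence $\aaa_{N+1}\subseteq\mmm_x^2$. So $\ord_S(g)\le N$. Moreover, $A(S)\ge\varepsilon/n^{n-1}$ by Theorem~\ref{th:volume}~(1). By~\eqref{eq:alpha}, we can take $c=\varepsilon/(n^{n-1}N^2)$.
\end{proof}

\section{Singularities with ratio bounded below}

Throughout this section, we fix $n\ge2$, a real number $\varepsilon>0$ and a DCC set $\Gamma\subseteq[0,1]$. We enlarge $\Gamma$ so that it contains $0$ and all finite sums of its elements that are at most one. This preserves the DCC, and now $\Gamma$ also contains the coefficients of K-semistable degenerations. Choose $0<\gamma\le1/2$ not exceeding any nonzero element of $\Gamma$. All singularities in the statements have dimension $n$ and coefficients in $\Gamma$.

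\subsection{Local volume bounded below}

\begin{proposition}\label{prop:large}
The ratios of the singularities with local volume at least $\varepsilon$ satisfy the ACC.
\end{proposition}

\begin{proof}
Assume that $x_i\in(X_i,\Delta_i)$ have ratios $\rho_i$ strictly increasing to $\rho_\infty$. We shrink $X_i$ around $x_i$ whenever necessary. By Theorem~\ref{th:volume}~(4) and Lemma~\ref{le:bounded}~(1), we can pass to a subsequence with $\Delta_i=\sum_{j=1}^mb_{ij}D_{ij}$, where $m$ is fixed and each $b_{ij}$ is nondecreasing in $i$ with limit $b_j$. Set $\overline\Delta_i:=\sum b_jD_{ij}$. Then
$$
\Delta_i\le\overline\Delta_i\le(1+\theta_i)\Delta_i,
\qquad
\theta_i\to0.
$$
Let $X_i'\to X_i$ be a small $\QQ$-factorialization and denote strict transforms by a prime. By~\eqref{eq:crepant}, all closed points of $(X_i',\Delta_i')$ over $x_i$ have local volume at least $\varepsilon$. With $c:=\varepsilon/n^n$, Corollary~\ref{cor:lct} shows that $(X_i',(1+c)\Delta_i')$ is lc. Theorem~\ref{th:volume}~(1) and~(2), applied to index one covers, bound the Cartier indices of $K_{X_i'}$ and the $D_{ij}'$.

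We claim that $K_{X_i}+\overline\Delta_i$ is $\RR$-Cartier for large $i$. As $X_i'$ is of Fano type over $X_i$, it suffices to show that $K_{X_i'}+\overline\Delta{}_i'$ vanishes on all extremal rays over $X_i$. Suppose that for infinitely many $i$ there is a ray on which it does not vanish, and let $C_i$ be a curve of minimal degree in this ray. If $D_{ij}'\cdot C_i\ne0$, then the ray is negative for one of the two klt pairs
$$
\Bigl(X_i',\ \Delta_i'\pm\frac{c\gamma}2D_{ij}'\Bigr).
$$
The bound for the length of extremal rays~\cite{Kaw} gives $|D_{ij}'\cdot C_i|\le4n/(c\gamma)$. Moreover,
$$
K_{X_i'}\cdot C_i+\sum_jb_{ij}\,D_{ij}'\cdot C_i=0.
$$
So these intersection numbers take finitely many values, and we may assume that they do not depend on $i$. Letting $i\to\infty$ in the equation gives $(K_{X_i'}+\overline\Delta{}_i')\cdot C_i=0$. This contradiction proves the claim.

For large $i$ we now have $A_{X_i,\overline\Delta_i}\ge(1-\theta_i/c)A_{X_i,\Delta_i}$, so $(X_i,\overline\Delta_i)$ is klt. This estimate and Proposition~\ref{prop:monotone} give
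$$
(1-\theta_i/c)^n\rho_i\ \le\ \rho(x_i,X_i,\overline\Delta_i)\ \le\ \rho_i\ <\ \rho_\infty.
$$
Hence $\rho_\infty>0$ is an accumulation point of $\RRR_{n,\{b_1,\ldots,b_m\}}$, contradicting Theorem~\ref{th:volume}~(3).
\end{proof}

\subsection{Small minimal log discrepancy}

We first show that a divisor of small log discrepancy is a bounded Koll\'ar component. The idea is to extract the divisor and take a root of high order along it, which restores a lower bound for the local volume.

\begin{proposition}\label{prop:kollar}
There are $0<a_1<\delta<1$, depending only on $n$, $\varepsilon$ and $\Gamma$, with the following property. Let $E$ be a prime divisor with center $x\in(X,\Delta)$ such that
$$
a:=A(E)<a_1,
\qquad
\nvol(x,X,\Delta)\ge\varepsilon a.
$$
Then $E$ is a $\delta$-Koll\'ar component, and every other prime divisor with center $x$ has log discrepancy at least $\delta$.
\end{proposition}

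\begin{proof}
Since $a<1$, there is by~\cite{BCHM} a projective birational morphism $Y\to X$ with exceptional locus $E$ such that $-E$ is $\QQ$-Cartier and ample. The pair $(Y,\Delta_Y+(1-a)E)$ is crepant over $(X,\Delta)$. Let $F\ne E$ be a prime divisor over $Y$ with center $Z\subseteq E$. Then $\dim Z\le n-2$. We show that
\begin{equation}\label{eq:plt}
A_{Y,\Delta_Y+E}(F)\ge\delta.
\end{equation}

Take a general closed point $y\in Z$. Let $\widetilde Y\to Y$ be the index one cover of $E$ near $y$ and $I$ its degree. We mark preimages by a tilde. Then $\tilde y$ is a single point, the reduced preimage $\widetilde Z$ is smooth at $\tilde y$, and $\widetilde E=\Div f$ is reduced. With $r:=\floor{1/a}$, consider the normal variety
$$
Y':=V(s^r-f)\subseteq\widetilde Y\times\CC,
\qquad
y':=(\tilde y,0),
$$
and the preimage $\Delta'$ of $\Delta_Y$. The pair $(Y',\Delta')$ is crepant over $(Y,\Delta_Y+(1-1/r)E)$ and has coefficients in $\Gamma$. We have $a\le1/r\le2a$. So Theorem~\ref{th:volume} and~\eqref{eq:crepant} give
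$$
n^n\ \ge\ \nvol(y',Y',\Delta')\ \ge\ Ir\,\nvol(x,X,\Delta)\ \ge\ I\varepsilon/2.
$$
In particular, $I\le2n^n/\varepsilon$, and Corollary~\ref{cor:orderone} applies to $y'\in(Y',\Delta')$ with a constant $0<c<1$ depending only on $n$, $\varepsilon$ and $\gamma$.

The subvariety $\widetilde Z\times\{0\}$ of $Y'$ is smooth at $y'$ and has codimension at least two. Hence its ideal spans a subspace of dimension at least two in $\mmm_{y'}/\mmm_{y'}^2$. This ideal is generated by $s$ and the ideal of $\widetilde Z$ in $\widetilde Y$. So there is a function $g$ on $\widetilde Y$ that vanishes on $\widetilde Z$ and does not lie in $\mmm_{y'}^2$. By Corollary~\ref{cor:orderone} and crepancy,
$$
\bigl(\widetilde Y,\ \widetilde\Delta_Y+c\Div g+(1-1/r)\widetilde E\bigr)
$$
is lc near $\tilde y$. The coefficients of $\widetilde\Delta_Y+c\Div g$ lie in a fixed DCC set. By the ACC for log canonical thresholds~\cite[Thm.~1.1]{HMX}, we can choose $a_1$ so small that the pair stays lc when the coefficient $1-1/r$ is replaced by one.

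A prime divisor $\widetilde F$ over $\widetilde Y$ lying over $F$ has center $\widetilde Z$. With its ramification index $e\le I$, we get
$$
e\,A_{Y,\Delta_Y+E}(F)=A_{\widetilde Y,\widetilde\Delta_Y+\widetilde E}(\widetilde F)\ge c\ord_{\widetilde F}(g)\ge c.
$$
This proves~\eqref{eq:plt} with $\delta:=c\min\{1,\varepsilon/(2n^n)\}$. We decrease $a_1$ so that $a_1<\delta$.

Every prime divisor $P$ over $E$ appears on the strict transform of $E$ in some log resolution of $(Y,\Delta_Y+E)$. Blowing up $P$ there yields a divisor $F$ as above, whose log discrepancy is that of $P$ with respect to the different. So by~\eqref{eq:plt}, the normalization of $E$ with the different is $\delta$-lc. By inversion of adjunction, $(Y,\Delta_Y+E)$ is plt. Finally, $A_{X,\Delta}(F)\ge A_{Y,\Delta_Y+E}(F)$ gives the last assertion.
\end{proof}

Next we show that a divisor of small log discrepancy survives in the K-semistable degeneration.

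\begin{proposition}\label{prop:specialize}
Let $E$ be a prime divisor with center $x\in(X,\Delta)$ and $a:=A(E)<\gamma$. Then over the K-semistable degeneration $x_0\in(X_0,\Delta_0)$, there is a prime divisor with center $x_0$ and log discrepancy $a$.
\end{proposition}

\begin{proof}
Let $(\mathcal X,\mathcal D)\to\CC$ be the degeneration from Theorem~\ref{th:stable}~(2). The divisor $\mathcal E$ given by $E\times\CC^*$ has log discrepancy $a$ over the klt pair $(\mathcal X,\mathcal D)$, and its center is a section through $x_0$. By~\cite{BCHM}, there is a projective birational morphism $\mathcal Y\to\mathcal X$ with $\mathcal E$ as its only exceptional divisor. The central fiber $Y_0$ is the strict transform of $X_0$. The pair
$$
\bigl(\mathcal Y,\ Y_0+\mathcal D_{\mathcal Y}+(1-a)\mathcal E\bigr)
$$
is crepant over $(\mathcal X,X_0+\mathcal D)$ and thus plt. So $Y_0$ is normal, and together with the different it is crepant over $(X_0,\Delta_0)$.

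Let $E_0$ be a component of $\mathcal E\cap Y_0$. It is a prime divisor on $Y_0$ with center $x_0$. Since $Y_0$ is a normal Cartier divisor, $\mathcal Y$ is smooth at the generic point of $E_0$. Hence the coefficient of $E_0$ in the different has the form $k(1-a)+\sum k_jb_j$, with integers $k\ge1$, $k_j\ge0$ and the nonzero coefficients $b_j$ of $\Delta$. It is less than one. As $a<\gamma\le1/2$, this forces $k=1$ and $k_j=0$ for all $j$.
\end{proof}

We come to the construction of the cone structure.

\begin{proposition}\label{prop:split}
Let $\delta>0$ and take $N$ from Lemma~\ref{le:bounded}. Let $x\in(X,\Delta)$ carry a good action of a torus $T$, such that the minimizer is of the form $\wt_\xi$. Let $S$ be a $T$-invariant $\delta$-Koll\'ar component with
$$
a:=A(S)<\frac1{nN^3}.
$$
Then $(X,\Delta)$ is $T$-equivariantly isomorphic to the cone over $(S,\Delta_S)$ defined by $L=-S|_S$, and the isomorphism identifies $S$ with the zero section.
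\end{proposition}

\begin{proof}
Let $X=\Spec R$ and scale $\xi$ so that $A(\wt_\xi)=1$. By the weight of a $T$-eigenvector, we mean the pairing of its character with $\xi$.

\medskip
\noindent\emph{Step 1: the weights.}
The torus acts on $\gr_SR=R(S,L)$, and $\xi$ defines a $\CC^*$-invariant valuation on this cone. Let $(u,\lambda)$ be its data as in~\eqref{eq:cone}. The log discrepancy of $\wt_\xi$ is the weight of the log canonical class at the fixed point, see~\cite[Sec.~2]{LX18}. So it is constant in the $T$-equivariant degeneration given by $S$, and~\eqref{eq:cone} yields
$$
A_{S,\Delta_S}(u)\le1.
$$
For sufficiently divisible $j$, there is an eigenvector $f\in R$ with $\ord_S(f)=j$, whose initial form does not vanish at the center of $u$ as a section of $jL$. Then $\wt_\xi(f)=j\lambda$. Lemma~\ref{le:izumi} gives $j/a\le nj\lambda$, and thus
\begin{equation}\label{eq:lambda}
\lambda>N^3.
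\end{equation}

Take $M$ as in Lemma~\ref{le:bounded}~(4), set $H:=L+M$ and choose a $T$-linearization of $M$. For a rational eigensection of $M$, the weight minus the order along $u$ is a constant $\lambda_M$. We give $H^0(S,\floor{qH+lL})$ the degree $q$. In degree $q$, we subtract $q(\lambda+\lambda_M)$ from all weights and call the result the \emph{reduced weight}. An eigenvector $\varphi$ in this space has reduced weight
$$
u(\Div\varphi+qH+lL)+l\lambda.
$$
If $l=0$, this is at most $qN^2$ by Lemma~\ref{le:bounded}~(2), because $Nh-H$ is ample. If $l\ge1$, it is greater than $N^3$.

\medskip
\noindent\emph{Step 2: a retraction onto $S$.}
Let $Y\to X$ extract $S$. For $k\ge0$, consider on $S$ the sheaf of graded algebras
$$
\AAA^{(k)}:=\bigoplus_{j\in\ZZ}\OOO_Y(-jS)/\OOO_Y(-(j+k+1)S).
$$
Its part of degree zero is the structure sheaf of a thickening $S_k$ of $S=S_0$. The ideal of $S_{l-1}$ in $S_l$ is $\OOO_S(\floor{lL})$. It has square zero and no higher cohomology. As $T$ is linearly reductive, $M$ therefore extends to a $T$-linearized line bundle $M_k$ on $S_k$, and any two extensions are isomorphic as extensions of $M$. Set
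$$
\BBB^{(k)}:=\bigoplus_{q\in\ZZ}\AAA^{(k)}_q\otimes M_k^{\otimes q},
\qquad
B:=R(S,H).
$$
The sheaf $\BBB^{(k)}_q$ has a filtration with quotients $\OOO_S(\floor{qH+lL})$, where $0\le l\le k$. By Lemma~\ref{le:bounded}~(5), the restriction $H^0(\BBB^{(k)}_q)\to B_q$ is surjective for $q\ge0$. By Step~1, all reduced weights of its kernel exceed $N^3$.

Let $W_q\subseteq H^0(\BBB^{(k)}_q)$ be spanned by the eigenvectors of reduced weight at most $qN^2$. Then $W_qW_{q'}\subseteq W_{q+q'}$, and by Step~1, the map $W_q\to B_q$ is bijective for $0\le q\le N$. Since $B$ is presented in degrees at most $N$, the inverses of these bijections extend to a $T$-equivariant homomorphism of graded algebras
$$
\psi\colon B\to\bigoplus_{q\ge0}H^0(\BBB^{(k)}_q),
$$
which is a section of the restriction map.

For homogeneous $\sigma\in B$ of positive degree, the sections of $\BBB^{(0)}$ on $D_+(\sigma)\subseteq S=\operatorname{Proj}B$ form the ring $B[1/\sigma]$. On this open set $\psi(\sigma)$ is invertible, since it is invertible modulo a nilpotent ideal. So $\psi$ localizes to a section $\BBB^{(0)}\to\BBB^{(k)}$ of the restriction map. In degree zero, this is a $T$-equivariant retraction $\tau\colon S_k\to S$. By uniqueness of extensions, we have $\tau^*M\cong M_k$. Removing the twists by $M$ and $M_k$, we obtain a $T$-equivariant homomorphism of sheaves of graded algebras $\AAA^{(0)}\to\AAA^{(k)}$, again a section of the restriction map.

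\medskip
\noindent\emph{Step 3: the variety is a cone.}
For $j\ge 0$ we have $H^0(\AAA^{(k)}_j)=\aaa_j/\aaa_{j+k+1}$, as one sees on the quotients of the filtration. Take global sections in Step~2 and compose with the natural maps to $R/\aaa_{k+1}$. This gives a $T$-equivariant algebra homomorphism
$$
\gr_SR\to R/\aaa_{k+1}.
$$
It sends every homogeneous element of degree at most $k$ to a class having this element as its initial form.

Only finitely many characters $m$ occur in $\gr_SR$ in degrees at most $N$. The weight spaces $R_m$ are finite dimensional, so we can choose $k\ge N$ with $R_m\cap\aaa_{k+1}=0$ for all of these $m$. By Lemma~\ref{le:bounded}~(5), the algebra $\gr_SR$ is presented in degrees at most $N$. Hence our homomorphism lifts to a $T$-equivariant homomorphism $\gr_SR\to R$. The lift induces the identity on associated graded rings, so it is injective. Corresponding weight spaces have the same finite dimension, so it is an isomorphism. From now on, we identify $R$ with $R(S,L)$ and $Y$ with $\Spec_S\bigoplus_{j\ge0}\OOO_S(\floor{jL})$.

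\medskip
\noindent\emph{Step 4: the boundary is homogeneous.}
Let $D$ be a component of $\Delta$ that is not $\CC^*$-invariant. Then $D_Y$ dominates $S$. On the generic fiber of $Y\to S$, it is given by a unique irreducible polynomial
$$
\Phi=\sum_{l=0}^e\varphi_lz^l\in\CC(S)[z],
\qquad
\varphi_0=1,\quad \varphi_e\ne0,\quad e\ge1.
$$
Since $D$ is $T$-invariant, so are $\Phi$ and $\varphi_ez^e$. Therefore~\eqref{eq:cone} gives
$$
u(\Div\varphi_e+eL)=-e\lambda.
$$
Over each prime divisor $P\subseteq S$ lies one prime divisor $Y_P\subseteq Y$. It satisfies $Y_P|_S=P/m_P$ and
$$
\ord_{Y_P}(\Phi)=m_P\min_l\,\ord_P(\Div\varphi_l+lL).
$$
Restrict $\Div\Phi=D_Y+\sum_P\ord_{Y_P}(\Phi)Y_P$ to $S$, where $\Phi$ equals one. We obtain
$$
\Div\varphi_e+eL+D_Y|_S\ge0.
$$
By~\eqref{eq:diff}, the divisor $D_Y|_S$ is supported on $\Supp\Delta_S$ and has coefficients at most $1/\gamma\le N$. A prime divisor of degree $q$ on $S$ is contained in a member of $|qh|$. So by Lemma~\ref{le:bounded}~(1), there is $\Theta\in|N^2h|$ with $\Theta\ge D_Y|_S$. Lemma~\ref{le:bounded}~(2) now yields $e\lambda\le u(\Theta)\le N^3$, which contradicts~\eqref{eq:lambda}.
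\end{proof}

It remains to compare the bases of the cones with each other.

\begin{proposition}\label{prop:measures}
Fix $\delta>0$. Let $(S_i,\Delta_i)$ be a sequence of log Fano pairs given by $\delta$-Koll\'ar components, and let a torus $T_i$ act on $(S_i,\Delta_i)$. After passing to a subsequence, there is a torus $G$ acting on all $(S_i,\Delta_i)$, such that the action of $T_i$ factors through $G$ and
$$
\mu_G(S_{i+1},\Delta_{i+1})\le\mu_G(S_i,\Delta_i),
\qquad
\nu_G(S_{i+1},\Delta_{i+1})\le\nu_G(S_i,\Delta_i).
$$
\end{proposition}

\begin{proof}
The second inequality follows from the first, since a smaller measure has more admissible cocharacters and smaller integrals.

The coefficients of the $\Delta_i$ lie in a DCC set. By Lemma~\ref{le:bounded}~(1), we may assume $\Delta_i=\sum_{j=1}^mb_{ij}D_{ij}$, where $m$ is fixed and each $b_{ij}$ is nondecreasing in $i$. Embed $S_i$ by a basis of $T_i$-eigensections of $h$. After passing to a subsequence, the tuples $(S_i,D_{i1},\ldots,D_{im})$ define points $t_i$ of a fixed product of Hilbert schemes of a fixed projective space. The diagonal torus acts on this product with finitely many stabilizers. So we may assume that the identity component $G$ of the stabilizer of $t_i$ does not depend on $i$. It contains the image of $T_i$.

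Let $V$ be a minimal closed subset containing $t_i$ for infinitely many $i$, and discard the other indices. Then $V$ is irreducible and fixed pointwise by $G$, and every nonempty open subset of $V$ contains almost all $t_i$. Replace $V$ by a finite \'etale cover of a suitable open subset. Then the universal family has normal fibers $S_t$ and a $G$-equivariant resolution $\mathcal W$, smooth and projective over $V$, with the following property. Each $W_t\to S_t$ is a resolution, and its exceptional prime divisors and the strict transforms of the marked divisors are the restrictions of the corresponding prime divisors of $\mathcal W$.

Let $\Theta_i$ be the $\RR$-linear combination of these prime divisors of $\mathcal W$ that restricts on $W_{t_i}$ to the crepant pullback of $\Delta_i$. Set $P_i:=-(K_{\mathcal W/V}+\Theta_i)$. For suitable $c_i$, both $P_i$ and $c_ih-P_i$ are nef on $W_{t_i}$. Since ampleness is open, they are nef on $W_t$ for very general $t$. We fix one such $t$ for all $i$. Then every $P_i$ is numerically trivial on the fibers of $W_t\to S_t$, and hence so is $\Theta_{i+1}-\Theta_i$. The direct image of this difference on $S_t$ is effective. By the negativity lemma,
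$$
\Theta_{i+1}\ge\Theta_i.
$$

Consider the naturally $G$-linearized line bundles $\mathcal L_{i,k}:=\OOO_{\mathcal W}(-kK_{\mathcal W/V}-\lceil k\Theta_i\rceil)$. Their sections on $W_{t_i}$ are the spaces $V_k$ that define $\mu_G(S_i,\Delta_i)$. As $P_i$ is nef on $W_{t_i}$ and on $W_t$, the higher cohomology of $\mathcal L_{i,k}$ on these two fibers has dimension $o(k^d)$. The Euler characteristic, as a virtual $G$-module, does not depend on the fiber. Thus $\mu_G(S_i,\Delta_i)$ is also the limit measure of the $G$-modules $H^0(W_t,\mathcal L_{i,k})$. The equivariant inclusions
$$
H^0(W_t,\mathcal L_{i+1,k})\subseteq H^0(W_t,\mathcal L_{i,k})
$$
give the assertion.
\end{proof}

\subsection{Proofs of the results from the introduction}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Take $a_1$ and $\delta$ from Proposition~\ref{prop:kollar}, take $N$ from Lemma~\ref{le:bounded} and set
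$$
a_0:=\min\{a_1,\ \gamma,\ 1/(nN^3)\}.
$$
Write $a:=\mld_x(X,\Delta)$.

\medskip
\noindent\emph{Case 1: $a<a_0$.} Proposition~\ref{prop:kollar} gives~(1). The K-semistable degeneration has coefficients in $\Gamma$ and the same local volume as $x$. By Proposition~\ref{prop:specialize}, there is a divisor $S$ of log discrepancy $a$ over its vertex. By Proposition~\ref{prop:kollar}, this is a $\delta$-Koll\'ar component and the unique divisor computing the minimal log discrepancy of the degeneration. In particular, it is invariant under the torus from Theorem~\ref{th:stable}~(2). Proposition~\ref{prop:split} gives~(2).

\medskip
\noindent\emph{Case 2: $a\ge a_0$.} The local volume is at least $\varepsilon a_0$. After decreasing $\delta$, Theorem~\ref{th:volume}~(4) provides a $\delta$-Koll\'ar component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:acc}]
For a hyperplane $D$ through the origin and $0\le b<1$, the singularity $0\in(\CC^n,bD)$ has ratio $n^n(1-b)/(n-b)$. This strictly decreases with $b$. So the ACC for $\RRR_{n,\Gamma}$ implies the DCC for $\Gamma$.

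Conversely, let $\Gamma$ satisfy the DCC and assume that $x_i\in(X_i,\Delta_i)$ have strictly increasing ratios $\rho_i$. Take $a_0$ from Theorem~\ref{th:structure} for $\varepsilon:=\rho_1$ and set $a_i:=\mld_{x_i}(X_i,\Delta_i)$. After passing to a subsequence, one of the following two cases holds.

\medskip
\noindent\emph{Case 1: $a_i\ge a_0$ for all $i$.} The local volumes are at least $\varepsilon a_0$, which contradicts Proposition~\ref{prop:large}.

\medskip
\noindent\emph{Case 2: $a_i<a_0$ for all $i$.} Let $C_i$ be the K-semistable degeneration, with torus $T_i$ and minimizer $\wt_{\xi_i}$. Its local volume is $a_i\rho_i$. By the previous proof, $C_i$ is $T_i$-equivariantly a cone over a $\delta$-Koll\'ar component $(S_i,\Delta_{S_i})$ of log discrepancy $a_i$. Choose a subsequence and $G$ as in Proposition~\ref{prop:measures}.

Lemma~\ref{le:reeb} attaches to each admissible cocharacter of $G$ a valuation on $C_i$ of log discrepancy one, and the infimum of the volumes of these valuations is $a_i\,\nu_G(S_i,\Delta_{S_i})$. Since $T_i$ acts on $S_i$ through $G$, the suitably scaled minimizer $\wt_{\xi_i}$ is one of them. Therefore
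$$
\rho_i=\nu_G(S_i,\Delta_{S_i}).
$$
By Proposition~\ref{prop:measures}, these numbers do not increase, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
We have $\nvol/\mld^c=\rho^c\cdot\nvol{}^{\,1-c}$. The values of the first factor satisfy the ACC by Theorem~\ref{th:acc} and those of the second by~\cite[Thm.~1.2]{HLQ24}. Products of two sets of positive numbers with the ACC again satisfy the ACC.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By Theorem~\ref{th:acc}, some interval $(n^{n-1}-\eta,n^{n-1})$ does not meet $\RRR_{n,\Gamma}$. The assertion follows from the inequality and the description of its equality case in~\cite[Thm.~1.1]{Han}.
\end{proof}

\end{document}
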